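\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem*{theorem}{Theorem}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{A LIGHT-CLOCK TEST OF GENERAL RELATIVITY\\ AT THE COLLINEAR LAGRANGIAN POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper turns the relativistic correction to the Lagrangian points $L_1$ and $L_2$ into a coordinate-independent observable. A light pulse bounces between a planet and a spacecraft, and its round trips are counted, so no clocks have to be synchronized. We find the mean rate of this light clock in closed form at first post-Newtonian order, for every mass ratio, every eccentricity $e<1$ and arbitrary Eddington parameters $\beta,\gamma$. The Newtonian rate does not depend on $e$. Transverse station-keeping thrust drops out, and the term quadratic in the Lissajous amplitude vanishes with the mass ratio. For the Sun--Earth system, general relativity lengthens each measured range by about $10$ m, whereas the coordinate shift previously proposed as a target shortens each by about $5$ m. Two such clocks give a test that does not require the mass of the Earth.

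\medskip\noindent
\emph{Keywords:} 3-body problem; Lagrangian points; general relativity; ranging.
\end{abstract}

\section{Introduction}

Ever since Euler and Lagrange found their particular solutions of the $3$-body problem, libration points have offered a simple setting in which to ask how a law of gravitation governs several bodies at once. Their post-Newtonian study goes back to Krefetz~\cite{Krefetz}. Yamada and Asada obtained the collinear solution in general relativity~\cite{YA}. Nakamura and Asada extended it to the parametrized post-Newtonian (PPN) formalism for circular orbits~\cite{NA1}, and treated eccentric orbits for the triangular solution~\cite{NA2}. On the experimental side, Congedo and De Marchi considered ranging to $L_1$ and $L_2$ as a test of the strong equivalence principle~\cite{CDM}, and Tartaglia et al.\ studied times of flight along polygons of Lagrangian points~\cite{LAG}.

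According to Ref.~\cite{Battista}, general relativity moves the Sun--Earth points $L_1$ and $L_2$ closer to each other by $9.8$ m. Tartaglia, Esposito, Battista, Dell'Agnello and Wang~\cite{TEBDW} proposed to detect this with pulsars, beacons or closed light paths. They pointed out four obstacles: the synchronization of distant clocks, the motion of the spacecraft around the points, the eccentricity of the Earth's orbit, and the uncertainty in the masses. There is a fifth. The shifts of Refs.~\cite{YA,NA1,Battista} are changes of coordinate distances, and they take other values in other coordinates.

Our aim is to deal with all five within the restricted $3$-body problem. We show that the \emph{harmonic} time mean of the radar range can be computed without solving for the relativistic trajectory. This mean is what a light clock measures.

Several ingredients are borrowed. Light clocks appear in the work of Marzke and Wheeler~\cite{MW}. The need to combine orbit, light propagation and proper time is familiar from lunar ranging~\cite{BK,Nordtvedt}. Orbital averages serve as invariants of eccentric binaries~\cite{BS}. For a circular orbit and vanishing mass ratio, our result can also be read off from the known relativistic tidal field~\cite{Fishbone}, which provides a check. To our knowledge, the general law (\ref{main})--(\ref{Pi}), the cancellation of the amplitude term and the two-clock test are new.

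\section{Approach (a): one light clock}

Let the Sun and the planet have masses $m_1,m_2$ and positions $\bm x_1,\bm x_2$. We set
\[
M=m_1+m_2,\quad \mu=\frac{m_2}{M},\quad X=1-\mu,\quad \nu=\mu X,\quad \bm r=\bm x_2-\bm x_1 .
\]
We use the fully conservative PPN theory of point masses with parameters $\beta,\gamma$ and no self-gravity terms~\cite{Will}. General relativity is the case $\beta=\gamma=1$. The Lagrangian per unit mass of a spacecraft at $\bm x$ is $L=v^2/2+U+L_{\rm PN}/c^2$, where $U=\sum_A Gm_A/r_A$ and
\begin{align}
L_{\rm PN}={}&\frac{v^4}{8}+\sum_{A=1,2}\frac{Gm_A}{r_A}\Big[(\gamma+\tfrac12)|\bm v-\bm v_A|^2-\tfrac12\bm v\cdot\bm v_A-\tfrac12(\bm n_A\cdot\bm v)(\bm n_A\cdot\bm v_A)\Big]\nonumber\\
&-(\beta-\tfrac12)\Big[U^2+\frac{2G^2m_1m_2}{r}\Big(\frac1{r_1}+\frac1{r_2}\Big)\Big].\label{Lag}
\end{align}
Here $r_A\bm n_A=\bm x-\bm x_A$. We allow an additional acceleration $\bm F$, such as thrust:
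\begin{equation}
\frac{d}{dt}\frac{\partial L}{\partial\bm v}-\frac{\partial L}{\partial\bm x}=\bm F .\label{EL}
\end{equation}

For any eccentricity, the Newtonian Lagrangian point is at $\bm x_2+s\bm r$, with $-1<s<0$ for $L_1$ and $s>0$ for $L_2$. Put
\[
d=|s|,\quad \sigma=s/d,\quad u=1+s,\quad y=X+s,\quad W=\frac Xu+\frac\mu d .
\]
Then $s$ is the root of
\begin{equation}
y+\frac{dW}{ds}=0,\qquad\text{that is,}\qquad \frac{\mu}{d^3}=1+\frac{X(u+1)}{u^2}.\label{euler}
\end{equation}
We shall also need
\begin{equation}
c_2=\frac X{u^3}+\frac\mu{d^3},\qquad c_3=\frac X{u^4}+\frac{\sigma\mu}{d^4},\qquad D=1+2c_2=3+\frac{2X(1+u+u^2)}{u^3}.
\end{equation}

The measurement is as follows. A pulse goes from the planet to the spacecraft and back, and is sent out again on its return. Equivalently, one chains together measured round-trip times. Ranges are referred to the centre of the planet: a station at radius $r_0$ adds the flat-space delay $2r_0/c$ of the planet's local frame. We accordingly treat the pulse as reflected at $\bm x_2$, and omit the planet's own gravitational delay inside $r_0$.

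Time $\tau$ is the planet's local time, which for the Earth is Geocentric Coordinate Time. During $K$ anomalistic periods, let $\mathcal T$ be the elapsed $\tau$. Let $N$ be the number of round trips, interpolated linearly between returns. Let $\omega$ be the mean sidereal angular velocity of the planet with respect to $\tau$. None of these depends on the choice of barycentric coordinates. We define
\begin{equation}
\rho_{\rm c}=\frac{c\mathcal T}{2N},\qquad a=\Big(\frac{GM}{\omega^2}\Big)^{1/3},\qquad \rho_{\rm N}=d\,a,\qquad \epsilon=\frac{GM}{ac^2},\qquad q=\frac1{\sqrt{1-e^2}} .
\end{equation}
Thus $\rho_{\rm c}$ is the range measured by the light clock and $\rho_{\rm N}$ is its Newtonian prediction. The eccentricity will occur only in small terms, so its Newtonian definition suffices.

The spacecraft need not be at the Lagrangian point. Write $\bm x=\bm x_2+s\bm r+\bm\zeta$, and suppose that
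\[
|d^j\bm\zeta/dt^j|\le\alpha\,\rho_{\rm N}\,\omega^j\qquad(j=0,1,2,3)
\]
with $\alpha$ small. Angular brackets denote the average over the coordinate duration $T$ of the $K$ periods. With components taken along and across $\bm r$, set
\begin{equation}
\mathcal Q=\av{\frac ar\,\frac{\zeta_\parallel^2-\frac12\zeta_\perp^2}{d^2r^2}},\qquad
\mathcal R=\frac a{GM}\Big(\av{\bm F\cdot\bm r}-\frac1T\big[\bm r\cdot\dot{\bm\zeta}-\dot{\bm r}\cdot\bm\zeta\big]_0^T\Big).
\end{equation}

\begin{theorem}
For $0<\mu<1$, $0\le e<1$ and any $\beta,\gamma$,
\begin{equation}
\frac{\rho_{\rm N}}{\rho_{\rm c}}=1-\epsilon\,\Gamma+\kappa\,\mathcal Q+\frac{\mathcal R}{sD}+O\Big(\alpha^3+\epsilon\alpha+\frac\epsilon K+\epsilon^{3/2}\Big).\label{main}
\end{equation}
The implied constant depends on $\mu,e,\beta,\gamma,r_0/a$, but not on $K$ or on the trajectory. The coefficients are
\begin{equation}
\kappa=-\frac{sX(u^2+2u+3)}{u^4D},\label{kappa}
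\end{equation}
\begin{align}
\Gamma={}&\tfrac23Pq^2-Y-\tfrac13X\big(1+\tfrac12X\big)-\frac{\Pi}{sD}+\tfrac12Xy(3q-2)+\tfrac13s^2(q-1)\nonumber\\
&+(1+\gamma)\,q\Big[\frac Xs\ln u+\frac\mu d\ln\frac{2da}{q(q+1)r_0}\Big],\label{Gamma}
\end{align}
where $P=2+2\gamma-\beta$ and
\begin{align}
Y={}&\big(2+2\gamma-\tfrac32\nu\big)q-\tfrac23-\tfrac13\gamma+\tfrac76\nu,\label{Y}\\
Z={}&\big(2+2\gamma+2\beta-\tfrac92\nu\big)q-2-\gamma+\tfrac72\nu,\label{Z}\\
\Pi={}&-Zy-\tfrac12\nu(1-2\mu)(q-1)+\tfrac12(4q-3)y^3+(\gamma+\tfrac12)(2q-1)(X+\sigma\mu)\nonumber\\
&+\tfrac12\nu(3q-2)\Big(\frac{\sigma X}{d^2}+\frac\mu{u^2}\Big)+(2\beta-1)\,q\Big[Wy+\nu\Big(\frac1{u^2}+\frac\sigma{d^2}\Big)\Big].\label{Pi}
\end{align}
\end{theorem}

The relativistic signal is therefore $\rho_{\rm c}-\rho_{\rm N}=\Gamma d\,GM/c^2$. Thrust perpendicular to $\bm r$ is absent from (\ref{main}). The only term linear in the displacement is the end-point term in $\mathcal R$, which is $O(\alpha/K)$ and vanishes on a periodic orbit. A post-Newtonian change of coordinates alters $\bm\zeta$ by $O(\epsilon)$, and hence alters $\mathcal Q$ and $\mathcal R$ only within the remainder.

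The next two sections contain the proof. There we take $G=M=1$ and set the anomalistic mean motion in coordinate time equal to $1$. Then $c^{-2}=\epsilon$ to the order required.

\section{Round trips}

Let $\bm z=\bm x-\bm x_2$ and $\rho=|\bm z|$. In this section $\parallel$ and $\perp$ refer to the direction of $\bm z$. Put $\bm w=(\bm v+\bm v_2)/2$ and $S=(1+\gamma)\int U\,dl$, the integral being taken from the planet to the spacecraft.

Consider one leg of the pulse, of duration $\Delta$, and evaluate all quantities at its mid-time. The vector joining its end events, directed from planet to spacecraft, is
\[
\bm z\pm\Delta\,\bm w+\tfrac18\Delta^2\ddot{\bm z}+O(\Delta^3),
\]
with the upper sign for an outgoing leg. The light-time equation states that $c\Delta$ equals the length of this vector plus $S/c^2+O(c^{-3})$. Solving it gives
\[
\frac{c\Delta}{\rho}=1\pm\frac{w_\parallel}{c}+\frac1{c^2}\Big(w_\parallel^2+\tfrac12w_\perp^2+\tfrac18\bm z\cdot\ddot{\bm z}+\frac S\rho\Big)+O(c^{-3}).
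\]
The midpoint rule, with its correction $\Delta^3/24$ times the second derivative, then yields
\begin{gather}
\int_{\rm leg}\frac{c\,dt}{\rho}=1\pm\frac{w_\parallel}c+\frac E{c^2}+O(c^{-3}),\label{leg}\\
E=w_\parallel^2+\tfrac12w_\perp^2+\tfrac18\bm z\cdot\ddot{\bm z}+\frac{\rho^3}{24}\frac{d^2}{dt^2}\frac1\rho+\frac S\rho .\nonumber
\end{gather}

We sum (\ref{leg}) over the legs, whose number is of order $cT$. Over one round trip the two terms $\pm w_\parallel/c$ add up to $-(2c)^{-1}\int\dot w_\parallel\,dt+O(c^{-3})$. Their total is thus an end-point term of size $O(c^{-1})$, as is the error of interpolation at the two ends. The sum of the $E$ is $\int E\,c\,dt/\rho$, up to higher orders.

Next we use $\bm z\cdot\ddot{\bm z}=\rho\ddot\rho-\dot z_\perp^2$, together with
\[
w_\parallel^2=v_\parallel v_{2\parallel}+\tfrac14\dot\rho^2,\qquad w_\perp^2=\bm v_\perp\cdot\bm v_{2\perp}+\tfrac14\dot z_\perp^2 .
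\]
The terms in $\ddot\rho$ contribute the total derivative $\ddot\rho/12$ to $E/\rho$. Dividing by $cT$, we obtain
\begin{equation}
\frac{2N}{cT}=\av{\frac1\rho}-\epsilon\av{\frac1\rho\Big(v_\parallel v_{2\parallel}+\tfrac12\bm v_\perp\cdot\bm v_{2\perp}+\tfrac13\dot\rho^2+\frac S\rho\Big)}+O\Big(\frac\epsilon K+\epsilon^{3/2}\Big).\label{count}
\end{equation}
It remains to find $\av{1/\rho}$ to post-Newtonian accuracy.

\section{Averages along the orbit}

\subsection{The primaries}

Let $\bm V=\dot{\bm r}$. On a Kepler orbit with true anomaly $f$ one has $V^2=2/r-1$, $dt=qr^2df$ and $1/r=q^2(1+e\cos f)$. Therefore
\begin{gather}
\av{1/r}=\av{V^2}=1,\qquad \av{1/r^2}=\av{V_\perp^2/r}=q,\qquad \av{\dot r^2/r}=q-1,\nonumber\\
\av{V^2/r}=2q-1,\qquad \av{V^4}=4q-3,\qquad \av{\frac{\ln r}{r^2}}=q\ln\frac2{q(q+1)} .\label{kep}
\end{gather}
These values may be used in any term already multiplied by $\epsilon$.

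The PPN relative motion~\cite{Will} has Lagrangian $V^2/2+1/r+\epsilon(\ell_4+\ell_2+\ell_0)$, with
\[
\ell_4=\frac{1-3\nu}8V^4,\qquad \ell_2=\frac{(2\gamma+1+\nu)V^2+\nu\dot r^2}{2r},\qquad \ell_0=-\frac{\beta-\frac12}{r^2}.
\]
In the centre-of-mass frame,
\begin{equation}
\bm x_2=(X+\epsilon k)\bm r,\qquad \bm x_1=\bm x_2-\bm r,\qquad k=-\tfrac12\nu(1-2\mu)\Big(V^2-\frac1r\Big).\label{cm}
\end{equation}
By (\ref{kep}), the Keplerian averages of the $\ell_j$ are
\[
\bar\ell_4=\tfrac18(1-3\nu)(4q-3),\quad \bar\ell_2=(\gamma+\tfrac12)(2q-1)+\tfrac12\nu(3q-2),\quad \bar\ell_0=-(\beta-\tfrac12)q .
\]
Their sum is $\bar\ell=Pq-\frac78-\gamma+\frac18\nu$. The virial identity for the rescaling of $\bm r$ gives
\begin{equation}
\av{V^2}=\av{1/r}-\epsilon\,(4\bar\ell_4+\bar\ell_2-2\bar\ell_0)=\av{1/r}-\epsilon Z .\label{vir}
\end{equation}

To find $\av{1/r}$, replace the Newtonian term $1/r$ by $g/r$. In Delaunay actions $I,J$, with $q=I/J$, first-order perturbation theory gives
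\[
H=-\frac{g^2}{2I^2}-\frac{\epsilon}{I^4}\big(g^4\bar\ell_4+g^3\bar\ell_2+g^2\bar\ell_0\big).
\]
At $g=1$, our normalization $\partial H/\partial I=1$ means $I^{-3}=1-\epsilon(4\bar\ell-Pq)$. Hence
\begin{equation}
\av{\frac1r}=-\frac{\partial H}{\partial g}=1+\epsilon\Big[4\bar\ell_4+3\bar\ell_2+2\bar\ell_0-\tfrac23(4\bar\ell-Pq)\Big]=1+\epsilon Y .\label{invr}
\end{equation}
The sidereal frequency in coordinate time is $1+\partial H/\partial J=1+\epsilon Pq^2$. Since $d\tau/dt=1-\epsilon(v_2^2/2+X/r)$, we also have
\begin{equation}
\mathcal T=T(1-\epsilon C),\qquad \omega=1+\epsilon(Pq^2+C),\qquad C=X+\tfrac12X^2 .\label{clock}
\end{equation}

\subsection{The spacecraft}

For the moment let $s$ be a free parameter. Let $\Lambda(s)$ be the average of $L$ on the path $\bm x_*=\bm x_2+s\bm r$, which need not solve the equations of motion.

By (\ref{cm}), $\dot{\bm x}_*=y\bm V+\epsilon\,d(k\bm r)/dt$. An integration by parts gives
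\[
\av{\bm V\cdot d(k\bm r)/dt}=\av{k/r}=-\tfrac12\nu(1-2\mu)(q-1).
\]
In $L_{\rm PN}$ we may put $\bm v=y\bm V$, $\bm v_1=-\mu\bm V$, $\bm v_2=X\bm V$, $r_1=ur$ and $r_2=dr$. We use (\ref{kep}), (\ref{vir}) and the identity $y(1/d-1/u)=\sigma-1+X/d+\mu/u$. Up to terms independent of $s$ and terms of order $\epsilon^2$, the result is
\[
\Lambda=\av{1/r}\big(\tfrac12y^2+W\big)+\epsilon\Lambda_1,
\]
where
\begin{align*}
\Lambda_1={}&-\tfrac12Zy^2-\tfrac12\nu(1-2\mu)(q-1)y+\tfrac18(4q-3)y^4\\
&+(\gamma+\tfrac12)(2q-1)(Xu+\mu d)-\tfrac12\nu(3q-2)\Big(\frac Xd+\frac\mu u\Big)\\
&-(\beta-\tfrac12)\,q\Big[W^2+2\nu\Big(\frac1u+\frac1d\Big)\Big].
\end{align*}
We differentiate and return to the root of (\ref{euler}), where $dW/ds=-y$. This gives
\begin{equation}
\Lambda'(s)=\epsilon\Pi+O(\epsilon^2).\label{dLam}
\end{equation}

Now take the scalar product of (\ref{EL}) with $\bm r$, and average along the true trajectory:
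\begin{equation}
\av{\bm r\cdot\frac{\partial L}{\partial\bm x}+\dot{\bm r}\cdot\frac{\partial L}{\partial\bm v}}=\frac1T\Big[\bm r\cdot\frac{\partial L}{\partial\bm v}\Big]_0^T-\av{\bm F\cdot\bm r}.\label{exact}
\end{equation}
On the path $\bm x_*$ the left-hand side is $\Lambda'(s)$, and the quantity in square brackets is periodic. Passing from $\bm x_*$ to $\bm x$ changes the post-Newtonian terms by $O(\epsilon\alpha)$. So the bracket term equals $[\bm r\cdot\dot{\bm\zeta}]_0^T/T+O(\epsilon\alpha)$.

For the Newtonian terms on the left, put $\xi=\zeta_\parallel/r$ and $Q=(\zeta_\parallel^2-\frac12\zeta_\perp^2)/r^2$. Integration by parts and the Legendre expansion of $U$ give, respectively,
\begin{align*}
\av{\dot{\bm r}\cdot\dot{\bm\zeta}}&=\frac1T\big[\dot{\bm r}\cdot\bm\zeta\big]_0^T+\av{\xi/r}+O(\epsilon\alpha),\\
\bm r\cdot\big(\nabla U(\bm x)-\nabla U(\bm x_*)\big)&=\frac{2c_2\xi-3c_3Q}{r}+O(\alpha^3).
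\end{align*}
With (\ref{dLam}), Eq.~(\ref{exact}) becomes
\begin{equation}
D\av{\xi/r}=3c_3\av{Q/r}-\epsilon\Pi-\mathcal R+O(\alpha^3+\epsilon\alpha+\epsilon^2).\label{mean}
\end{equation}

This fixes just one weighted average of the displacement, but it is the one we need, because
\[
\frac d\rho=\frac1r\Big(1-\frac\xi s+\frac Q{s^2}\Big)+O(\alpha^3).
\]
Substituting (\ref{invr}) and (\ref{mean}), and keeping the remainder of (\ref{mean}), we find
\begin{equation}
d\av{\frac1\rho}=1+\epsilon Y+\frac{\epsilon\Pi+\mathcal R}{sD}+\Big(1-\frac{3sc_3}D\Big)\mathcal Q .\label{harm}
\end{equation}
By (\ref{euler}),
\[
D-3sc_3=1+\frac{2X}{u^3}-\frac\mu{d^3}-\frac{3sX}{u^4}=-\frac{sX(u^2+2u+3)}{u^4},
\]
so the coefficient of $\mathcal Q$ is the $\kappa$ of (\ref{kappa}).

The second average in (\ref{count}) may be evaluated on $\bm x_*$, with an error $O(\epsilon\alpha)$ in that equation. On this path
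\[
\rho=dr,\qquad S=(1+\gamma)\big[X|\ln u|+\mu\ln(dr/r_0)\big].
\]
By (\ref{kep}), $d$ times that average equals
\[
\tfrac12Xy(3q-2)+\tfrac13s^2(q-1)+(1+\gamma)\,q\Big[\frac Xs\ln u+\frac\mu d\ln\frac{2d}{q(q+1)r_0}\Big].
\]
Finally, (\ref{clock}) gives
\[
\frac{\rho_{\rm N}}{\rho_{\rm c}}=d\,\frac{2N}{cT}\Big[1+\epsilon\big(\tfrac13C-\tfrac23Pq^2\big)\Big].
\]
Inserting (\ref{count}) and (\ref{harm}) proves (\ref{main}). \qed

\section{The Sun--Earth system}

\subsection{Size of the effect}

For small $\mu$ one has $d=h(1\mp h/3+\dots)$ at $L_1$ and $L_2$ respectively, where $h=(\mu/3)^{1/3}$. Equation (\ref{euler}) gives
\[
\frac{\sigma\mu}{d^2}=3s-3s^2+O(s^3),\qquad Wy=1+3s^2+O(s^3),\qquad D=9-12s+O(s^2).
\]
The terms of order $s^0$ in $\Pi$ cancel, leaving
\begin{equation}
\frac\Pi s=\big(\tfrac{11}2+4\beta-2\gamma\big)q+\gamma-\tfrac{11}2+\tfrac32(q-1)s+O(s^2).
\end{equation}
Therefore
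\begin{equation}
\Gamma=\Gamma_0+s\Gamma_1+(1+\gamma)\,q\,\frac\mu d\ln\frac{2da}{q(q+1)r_0}+O(s^2),\label{small}
\end{equation}
with
\begin{align}
\Gamma_0&=\tfrac23(2+2\gamma-\beta)q^2-\tfrac19(1+4\beta+7\gamma)q+\tfrac29(\gamma-1),\label{G0}\\
\Gamma_1&=\tfrac1{54}\big[(1-32\beta-11\gamma)q-1-8\gamma\big].\label{G1}
\end{align}
In general relativity,
\begin{equation}
\Gamma_0=\frac2{1-e^2}-\frac4{3\sqrt{1-e^2}},\qquad \Gamma_1=-\frac{14q+3}{18}.\label{GR}
\end{equation}
In particular $\Gamma_0\ge2/3$ for every eccentricity.

We merge the Earth and the Moon into one body and take $\mu=3.0404\times10^{-6}$, $e=0.0167$, $GM/c^2=1476.6$ m and $r_0=6378$ km. Equations (\ref{small}) and (\ref{GR}) then give:
\begin{center}
\begin{tabular}{ccccc}
\hline
 & $s$ & $\Gamma$ & $\rho_{\rm c}-\rho_{\rm N}$ & lag of the light clock per year\\
\hline
$L_1$ & $-0.010011$ & $0.680$ & $+10.0$ m & $0.212$ s\\
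$L_2$ & $+0.010078$ & $0.661$ & $+9.8$ m & $0.206$ s\\
\hline
\end{tabular}
\end{center}
The sum of the two ranges \emph{increases} by about $20$ m.

\subsection{Comparison with the coordinate shift}

For $e=0$, Eq.~(\ref{G0}) can be written as
\begin{equation}
\Gamma_0=-\frac{4\beta-\gamma}9-\frac{2\beta+\gamma}3+1+\gamma .
\end{equation}
The first term is $-\Pi/(sD)$, the relative shift of the point at fixed coordinate separation of the primaries. In general relativity it amounts to $-4.9$ m, in agreement with Ref.~\cite{Battista}. The other terms come, in order, from the relativistic form of Kepler's third law, from measuring the year in the planet's time, and from the conversion of coordinate length into radar length. If the radial coordinate is changed from harmonic to areal, the first term becomes $-4/3$, or $-19.8$ m, while the total stays the same.

The circular case can be checked without the Lagrangian (\ref{Lag}). Put a small planet on a circular Schwarzschild geodesic of areal radius $R$, with $G=c=1$. Its proper frequency obeys $\omega^2=M/[R^2(R-3M)]$, so $a=R(1-\epsilon)$. A corotating point at radius $R'$ has potential
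\[
\tfrac12\ln\big(1-2M/R'-MR'^2/R^3\big).
\]
In terms of the signed proper distance $l$ from the planet, $R'-R=(1-\epsilon)l+\epsilon l^2/(2R)+\dots$. Up to a constant, the potential is then
\[
-\omega^2\big[\tfrac32(1-2\epsilon)l^2-(1-\tfrac92\epsilon)\,l^3/R+\dots\big].
\]
Balancing its gradient against the attraction $m_2/l^2$ gives $\Gamma=\frac23-\frac{17}{18}s+\dots$, as in (\ref{GR}).

\subsection{Motion around the point}

The mean position on a Lissajous orbit is not the Lagrangian point, contrary to what is assumed in Ref.~\cite{TEBDW}. The offset is known from the Newtonian series for such orbits~\cite{Richardson}. For $e=0$, Eq.~(\ref{mean}) shows that it is close to $\rho_{\rm N}\mathcal Q$. A vertical oscillation of amplitude $200$ km already displaces the mean position by almost $7$ m, more than the shift that was to be measured.

In the light-clock range the same quantity is multiplied by $\kappa=-\frac23s+O(s^2)$, for every eccentricity. This suppresses it by a factor of about $150$, to less than $5$ cm in the example.

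Nor is thrust needed in principle to keep $\alpha$ small. In rotating and pulsating coordinates, the Newtonian planar variational equations are
\begin{equation}
\xi''-2\eta'=\frac{D\,\xi}{1+e\cos f},\qquad \eta''+2\xi'=\frac{(1-c_2)\,\eta}{1+e\cos f},\label{var}
\end{equation}
where primes denote $d/df$. Suppose they have no nonzero $2\pi$-periodic solution. In the frame rotating with $\bm r$, the post-Newtonian equations are periodic in time and smooth in $\epsilon$. The implicit function theorem, applied to the period map, then gives for small $\epsilon$ a locally unique periodic free-fall orbit. It has $\alpha=O(\epsilon)$ and $\mathcal R=0$.

The hypothesis holds for the actual Sun--Earth parameters. At $e=0$ the operator in (\ref{var}) is self-adjoint on periodic functions, with eigenvalues
\[
-j^2-1-\tfrac12c_2\pm\sqrt{\tfrac94c_2^2+4j^2},\qquad j\in\mathbb Z .
\]
For $L_1$ ($c_2=4.061$) and $L_2$ ($c_2=3.941$), the smallest moduli occur at $j=\pm2$ and are $0.257$ and $0.167$. The eccentricity adds an operator of norm at most $De/(1-e)$, which is $0.155$ and $0.151$ respectively. Both operators therefore remain invertible.

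\section{Approach (b): two light clocks}

With spacecraft near both points, the mass of the planet can be eliminated. Let $\rho_1,\rho_2$ be the two light-clock ranges, corrected for $\mathcal Q$ and $\mathcal R$. At fixed $GM$ and $\omega$, choose $\mu$ so that the Newtonian range to $L_1$ equals $\rho_1$. Let $\hat\rho_2$ be the Newtonian range to $L_2$ for that $\mu$. In Newtonian gravity $\rho_2-\hat\rho_2=0$, whatever the planet's mass and eccentricity.

Denote by $d_1,d_2$ the values of $d$ at the two points. To first order in $\epsilon$, the theorem gives
\begin{equation}
\rho_2-\hat\rho_2=\frac{GM}{c^2}\,d_2\Big[\Gamma(L_2)-\frac{\partial_\mu\ln d_2}{\partial_\mu\ln d_1}\,\Gamma(L_1)\Big].
\end{equation}
The ratio of derivatives is $1+\frac23h+O(h^2)$. By (\ref{small}), the leading term for small $h$ is
\begin{align}
\rho_2-\hat\rho_2&\simeq\tfrac23h^2(3\Gamma_1-\Gamma_0)\frac{GM}{c^2}\nonumber\\
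&=-\frac{h^2}9\Big[4Pq^2+(8\beta-\gamma-1)q+4\gamma-1\Big]\frac{GM}{c^2}.\label{null}
\end{align}
For $e=0$ the square bracket is $6+4\beta+11\gamma$. General relativity thus predicts
\begin{equation}
\rho_2-\hat\rho_2\simeq-\frac73h^2\frac{GM}{c^2}\simeq-0.35\ {\rm m}.
\end{equation}
The only mass parameter required is $GM$, which is known from the planetary ephemerides to about $10^{-10}$~\cite{IERS}. Since $\hat\rho_2-\rho_1\simeq2\rho_1^2/(3a)\simeq10^7$ m, that uncertainty contributes less than a millimetre.

\section{Discussion}

Within the $3$-body model, the obstacles listed in the introduction are dealt with as follows. Only one time scale is used, so nothing has to be synchronized. The observable does not depend on coordinates. The eccentricity drops out of the Newtonian prediction and is included to all orders in the relativistic one. The motion of the spacecraft enters through the explicit terms $\kappa\mathcal Q$ and $\mathcal R$.

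As for the masses, $\rho_{\rm N}\simeq(Gm_2/3\omega^2)^{1/3}$ involves only the product $Gm_2$ and the length of the year. The relative uncertainty $2\times10^{-9}$ of the geocentric constant~\cite{IERS} corresponds to $1$ m, a tenth of the signal of approach (a). Approach (b) does not use that constant at all.

Two qualifications apply to theories with $\eta_{\rm N}=4\beta-\gamma-3\ne0$. First, the locally measured $Gm_2$ is smaller than the PPN parameter by the mean fraction $\eta_{\rm N}\epsilon$~\cite{Will}. If the local value is used in $\rho_{\rm N}$, one must add $\eta_{\rm N}/3$ to $\Gamma_0$, which for $e=0$ gives $2(\beta+2\gamma)/9$. Second, the Earth's self-gravity adds a shift of about $8\eta_{\rm N}$ m, with opposite signs at the two points~\cite{CDM}. It cancels in $\rho_1+\rho_2$ but has to be added to (\ref{null}). Neither effect exists in general relativity.

This is not a mission study, and serious practical problems remain. The Moon, the other planets and the Earth's oblateness produce Newtonian effects comparable to or much larger than the signal, and these must be computed from ephemerides. Large halo orbits would need Newtonian terms beyond the quadratic one in (\ref{main}). For an accuracy of $1$ m over five years, the end-point term requires the transverse position to about $100$ m. The hardest requirement is on the mean non-gravitational acceleration along the Sun--Earth line, where $1$ m corresponds to $3.6\times10^{-13}$ m\,s$^{-2}$. We do not claim that the experiment would improve present bounds on $\beta$ and $\gamma$. Equation (\ref{main}) gives the quantity that such an experiment would measure, and it differs from the coordinate shift in both size and sign.

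\begin{thebibliography}{99}
\bibitem{Krefetz} E. Krefetz, Astron. J. {\bf 72}, 471 (1967).
\bibitem{YA} K. Yamada and H. Asada, Phys. Rev. D {\bf 82}, 104019 (2010); {\bf 83}, 024040 (2011).
\bibitem{NA1} Y. Nakamura and H. Asada, Phys. Rev. D {\bf 107}, 044005 (2023).
\bibitem{NA2} Y. Nakamura and H. Asada, arXiv:2310.14612.
\bibitem{CDM} G. Congedo and F. De Marchi, Phys. Rev. D {\bf 93}, 102003 (2016).
\bibitem{LAG} A. Tartaglia, E. C. Lorenzini, D. Lucchesi, G. Pucacco, M. L. Ruggiero and P. Valko, Gen. Relativ. Gravit. {\bf 50}, 9 (2018).
\bibitem{Battista} E. Battista et al., Int. J. Geom. Methods Mod. Phys. {\bf 14}, 1750117 (2017).
\bibitem{TEBDW} A. Tartaglia, G. Esposito, E. Battista, S. Dell'Agnello and B. Wang, arXiv:1801.07236.
\bibitem{MW} R. F. Marzke and J. A. Wheeler, in \emph{Gravitation and Relativity}, eds. H.-Y. Chiu and W. F. Hoffmann (Benjamin, 1964).
\bibitem{BK} V. A. Brumberg and S. M. Kopeikin, Nuovo Cimento B {\bf 103}, 63 (1989).
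\bibitem{Nordtvedt} K. Nordtvedt, Icarus {\bf 114}, 51 (1995).
\bibitem{BS} L. Barack and N. Sago, Phys. Rev. D {\bf 83}, 084023 (2011).
\bibitem{Fishbone} L. G. Fishbone, Astrophys. J. {\bf 185}, 43 (1973).
\bibitem{Will} C. M. Will, \emph{Theory and Experiment in Gravitational Physics}, 2nd edn. (Cambridge University Press, 2018).
\bibitem{Richardson} D. L. Richardson, Celest. Mech. {\bf 22}, 241 (1980).
\bibitem{IERS} G. Petit and B. Luzum (eds.), \emph{IERS Conventions (2010)}, IERS Technical Note 36.
\end{thebibliography}

\end{document}
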